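\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\LCCC}{\mathbf{LCCC}}
\newcommand{\RAdj}{\mathbf{RAdj}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Sem}{\mathbf{Sem}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Slim}{\mathcal{S}_{\mathrm{lim}}}
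\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\yo}{\mathbf{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Th}{Th}

\title{Canonicity for infinitary higher inductive types in $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We define infinitary higher inductive types, including W-types and
localizations, in locally cartesian closed $(\infty,1)$-categories. We
construct the initial $(\infty,1)$-category with these types and with a
hierarchy of univalent universes closed under them. We prove canonicity for
it: its embedding into its Freyd cover preserves higher inductive types. For
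finitary types this means that the global section functor preserves them,
which Uemura proved in the absence of infinitary types and universes. The
theorem also holds relative to any small category of generators with finite
limits.
\end{abstract}

\section{Introduction}

\emph{Higher inductive types} \cite{hott} are types presented by constructors,
which may produce paths as well as points. A constructor for a type $X$ is
\emph{infinitary} if one of its arguments is a function $B\to X$ from an
arbitrary type $B$. W-types and localizations \cite{rss} have constructors of
this kind, whereas finite colimits, the natural numbers, and truncations need
only finitary ones.

Lumsdaine and Shulman \cite{ls} interpreted higher inductive types in model
categories, and Kaposi and Kov\'acs \cite{kk} gave a general syntax for them.
Uemura \cite{u} defined the finitary ones in $(\infty,1)$-categories with finite
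limits. He proved that the global section functor $\Gamma$ of the initial such
category preserves them \cite[Theorem 6.5]{u}, and likewise for the initial
locally cartesian closed one \cite[Theorem 6.11]{u}. He left the infinitary case
open and pointed out that the statement is already a problem: $\Gamma$ does not
preserve function types, so it does not send algebras to algebras. In this paper
we state and prove canonicity in the infinitary case, and we also allow
univalent universes.

We specify higher inductive types by \emph{signatures}, which have the following
properties.
\begin{enumerate}
\item Fix a small set $\cS$ of signatures and an ordinal $\alpha\le\omega$. Call
  a locally cartesian closed $(\infty,1)$-category a \emph{model} if it has the
  higher inductive types in $\cS$ and is equipped with $\alpha$ nested univalent
  universes closed under them. Then models form a presentable category
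  (Theorem~\ref{thm-presentable}).
\item W-types and localizations have signatures. A suitable set of signatures
  gives exactly the higher inductive types of \cite{u}
  (Proposition~\ref{prop-comparison}).
\end{enumerate}

To state \emph{canonicity} we change the codomain of $\Gamma$. An object of the
Freyd cover $(\Spc\downarrow\Gamma)$ of $C$ is an object $x\in C$ together with a
family of spaces over the space $\Gamma x$ of closed terms. Let
$J\colon C\to(\Spc\downarrow\Gamma)$ equip $x$ with the family of contractible
spaces. Unlike $\Gamma$, this functor preserves dependent products and so acts on
algebras. The initiality of $JI$ is an induction principle for the closed terms
of an algebra $I$. Only closed instances of the constructors have to be treated,
and an argument $h\colon B\to I$ comes with induction hypotheses at the closed
terms of $B$.

\begin{theorem*}[Theorem~\ref{thm-canonicity}]
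  Let $C$ be the initial model. Then $J\colon C\to(\Spc\downarrow\Gamma)$
  preserves all the higher inductive types in $\cS$, finitary or not.
\end{theorem*}

A finitary higher inductive type is preserved by $J$ exactly when it is preserved
by $\Gamma$. Hence \cite[Theorem 6.11]{u} is a special case, and its conclusion
remains true when infinitary types and universes are added. For W-types, the
theorem says that closed terms are well-founded trees. For localizations it gives
the following.

\begin{theorem*}[Corollary~\ref{cor-localization}]
  Let $C$ be the initial model, where $\cS$ contains the signature of
  localizations. Let $x\to Lx$ be the localization at a family of maps $(g_k)$
  indexed by an object $K\in C$. Then $\Gamma x\to\Gamma Lx$ is in the left class
  of the factorization system on spaces generated by the maps $\Gamma g_k$ for
  closed $k\colon 1\to K$. In particular, if these are all equivalences, then
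  $\Gamma x\simeq\Gamma Lx$.
\end{theorem*}

We prove the main theorem more generally for the model freely generated by a
category $D$ with finite limits, so it covers terms in every context from $D$.

As in \cite{u}, we start from Freyd's gluing argument \cite{lambek-scott}, which
makes $J$ a retract of a structure-preserving functor $H$. We glue universes as
Shulman does \cite{shulman}, and we handle generators by gluing along a nerve, a
method which goes back to Lafont (see \cite[Section 5]{gs} for a recent use).
Two further steps are needed. First, initial algebras in the Freyd cover are no
longer computed componentwise, and we construct them by a localization. Second,
arities occur contravariantly, so the retraction acts on algebras only at
parameters where $H$ and $J$ agree, and they do not agree on universes. We
therefore reinterpret the universes one at a time, each by the closed types on
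which the previous interpretation agrees with $J$. A second use of initiality
shows that no closed type has been lost. This step is in the spirit of
Martin-L\"of's computability predicates for universes \cite{ml}.

There are several canonicity theorems for specific syntaxes. Homotopy canonicity
for homotopy type theory was announced by Kapulkin and Sattler \cite{ks}, and
Bocquet \cite{bocquet} proved it for a theory with univalent universes and
W-types. Cubical type theories with higher inductive types are treated in
\cite{ch,chs}. Those theorems provide canonical forms for closed terms, while
ours gives a universal property of the spaces of closed terms, uniformly in the
signature.

Our results concern categories, and we do not extend the internal language
theorems of \cite{maruyama,petrowitsch} to higher inductive types. We always
assume local cartesian closure, so \cite[Theorem 6.5]{u} is not itself a special
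case, and unlike \cite{u} we use a classical metatheory. If a subobject
classifier is added, we obtain canonicity only for the finitary members of $\cS$
(Theorem~\ref{thm-impredicative}).

Section~\ref{sec-prelim} fixes terminology. Signatures and models are defined in
Section~\ref{sec-hit}. Section~\ref{sec-examples} contains examples and the
comparison with \cite{u}. We glue models in Section~\ref{sec-gluing} and prove
canonicity in Section~\ref{sec-canonicity}.

\section{Preliminaries}
\label{sec-prelim}

From now on ``category'' is short for ``$(\infty,1)$-category''. A category is
\emph{lex} if it has finite limits, and a functor is lex if it preserves them. We
write $\Spc$ for the category of small spaces and $\yo\colon D\to\Psh(D)$ for the
Yoneda embedding. A presheaf is \emph{$\kappa$-small} if its values are. We work
in classical set theory with Grothendieck universes. When $\alpha>0$ we assume
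that every small cardinal lies below a small uncountable inaccessible cardinal.

\subsection{Presentable categories}

We use the following known results.
\begin{enumerate}
\item[(P1)] Presentable categories and accessible limit-preserving functors are
  closed under small limits of categories, and every such functor has a left
  adjoint \cite[Theorem 5.5.3.18 and Corollary 5.5.2.9]{htt}.
\item[(P2)] A full subcategory of a presentable category is presentable if it is
  closed under small limits and under $\lambda$-filtered colimits for some
  regular cardinal $\lambda$ \cite{rs}.
\item[(P3)] Let $\Lex$ and $\LCCC$ be the categories of small lex and small
  locally cartesian closed categories, with structure-preserving functors. Let
  $\RAdj\subset\Fun([1],\Cat)$ consist of the functors having a left adjoint and
  the squares whose mates are invertible. These three categories are
  presentable, and their limits and filtered colimits are computed in $\Cat$
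  \cite[Section 2.2 and Definition 6.9]{u}.
\end{enumerate}

\begin{lemma}
  \label{lem-small-localization}
  Let $K$ be a small category and $\Lambda$ a small set of morphisms in
  $\Psh(K)$. The $\Lambda$-local presheaves form a reflective subcategory. Suppose
  that $\kappa$ is inaccessible and that $K$, $\Lambda$, and the domains and
  codomains of the members of $\Lambda$ are $\kappa$-small. Then the reflection
  preserves $\kappa$-small presheaves.
\end{lemma}

\begin{proof}
  The first claim is \cite[Proposition 5.5.4.15]{htt}. For the second, close
  $\Lambda$ under codiagonals. A presheaf $X$ is then local if and only if every
  $A\to X$ extends along every $A\to B$ in $\Lambda$. Choose a regular
  $\lambda<\kappa$ such that all these $A$ are $\lambda$-compact. The reflection
  is obtained by attaching a copy of $B$ along each homotopy class of maps
  $A\to X$, and iterating $\lambda$ times. Every stage is $\kappa$-small.
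\end{proof}

\subsection{Dependent products and univalent morphisms}

A \emph{product cone} in a lex category consists of morphisms $v\colon b\to a$,
$z\to b$, and $e\to a$, and a morphism $\ev\colon b\times_a e\to z$ over $b$. It
is \emph{universal} if the induced map $\Hom_a(y,e)\to\Hom_b(v^*y,z)$ is an
equivalence for every $y\to a$, that is, if $e$ is the dependent product $v_*z$.
Functors preserving pullbacks act on product cones.

A morphism $u\colon\tilde U\to U$ is \emph{univalent} if the space of pullback
squares from any morphism to $u$ is empty or contractible. Equivalently,
pullback of $u$ embeds $\Hom(x,U)$ into the space of objects over $x$, for every
$x$; see \cite{gk}. The pullbacks of $u$ are called \emph{$u$-small}.

\section{Categories with higher inductive types}
\label{sec-hit}

A higher inductive type has parameters, which homomorphisms leave fixed, and it
has sorts and constructors. We record the parameters in a lex category $P$ and
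all the data in a larger lex category $T$. Product cones in $T$ name the function
types on which infinitary constructors are defined.

\begin{definition}
  A \emph{signature} consists of the following data.
  \begin{itemize}
  \item A fully faithful functor $i\colon P\to T$ between small lex categories
    which has a lex left adjoint $q$. We regard $P$ as a subcategory of $T$ and
    call a morphism \emph{vertical} if $q$ inverts it.
  \item A small set $\Phi$ of product cones $(v\colon b\to a,z,e,\ev)$ in $T$ for
    which $v$ is in $P$ and the morphisms $z\to b$ and $e\to a$ are vertical.
  \end{itemize}
  The signature is \emph{finitary} if $\Phi$ is empty.
\end{definition}

The functor $q$ should be thought of as the algebra whose sorts are all
contractible.

\begin{definition}
  Let $C$ be a lex category. A \emph{parameter} in $C$ for a signature
  $(P,T,\Phi)$ is a pullback-preserving functor $f\colon P\to C$. Its
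  \emph{context} is $f(1)$. The category $\Alg(f)$ of \emph{algebras} is the full
  subcategory of the fiber of $\Fun(T,C)\to\Fun(P,C)$ over $f$ spanned by the
  functors which preserve pullbacks and send the cones in $\Phi$ to universal
  cones.
\end{definition}

Restriction along $i$ has the fully faithful right adjoint $f\mapsto fq$. We may
therefore regard $\Alg(f)$ as a full subcategory of $\Fun(T,C)/fq$, whose objects
$M\to fq$ are invertible on $P$. It is closed there under pullbacks, because each
defining condition is.

Let $F\colon C\to C'$ be a lex functor between locally cartesian closed
categories. If $F$ preserves dependent products, or if the signature is finitary,
then $F$ induces functors $\Alg(f)\to\Alg(Ff)$.

\begin{lemma}
  \label{lem-adjoint}
  In either case, suppose that $F$ has a right adjoint $F'$. Then
  $\Alg(f)\to\Alg(Ff)$ has the right adjoint
  \[
    R(M)=fq\times_{F'Ffq}F'M.
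  \]
  In particular, $F$ preserves initial algebras.
\end{lemma}

\begin{proof}
  The formula defines a right adjoint of $\Fun(T,C)/fq\to\Fun(T,C')/Ffq$, so it
  suffices to show that $RM$ is an algebra when $M$ is. It preserves pullbacks,
  being a pullback of functors which do, and $RM\to fq$ is invertible on $P$.
  Take a cone $(v\colon b\to a,z,e,\ev)$ in $\Phi$ and $y\to fa$. Since
  $qe\simeq a$ and $qz\simeq b$, we have equivalences
  \begin{align*}
    \Hom_{fa}(y,RM(e))
    &\simeq\Hom_{Ffa}(Fy,M(e))\\
    &\simeq\Hom_{Ffb}(F((fv)^*y),M(z))\\
    &\simeq\Hom_{fb}((fv)^*y,RM(z)).
  \end{align*}
  By the naturality of the counit $FRM\to M$, the composite is the map induced by
  $RM(\ev)$.
\end{proof}

For the rest of this section we fix a small set $\cS$ of signatures and an
ordinal $\alpha\le\omega$.

\begin{definition}
  A locally cartesian closed category \emph{has $\cS$-inductive types} if
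  $\Alg(f)$ has an initial object for every parameter $f$ for a signature in
  $\cS$. A functor as above \emph{preserves} them if it preserves these initial
  objects.
\end{definition}

\begin{corollary}
  \label{cor-stable}
  Initial algebras in a locally cartesian closed category $C$ are stable under
  pullback along every morphism $p\colon c'\to c$ to their context.
\end{corollary}

\begin{proof}
  A parameter with context $c$ is the same as a lex functor $P\to C/c$, and the
  two have the same algebras. The functor $p^*\colon C/c\to C/c'$ is lex,
  preserves dependent products, and has a right adjoint.
\end{proof}

\begin{definition}
  Let $C$ have $\cS$-inductive types. A pullback-stable class $\cW$ of morphisms
  is \emph{closed} if the following hold.
  \begin{enumerate}
  \item $\cW$ contains the equivalences and is closed under composition and
    diagonals.
  \item If $v\colon b\to a$ and $z\to b$ are in $\cW$, then so is $v_*z\to a$.
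  \item Let $f$ be a parameter for a signature in $\cS$, with initial algebra
    $I$. If every $f(p)\to f(1)$ is in $\cW$, then so is every $I(t)\to f(1)$.
  \end{enumerate}
  A \emph{universe} is a univalent morphism $u$ for which the $u$-small morphisms
  form a closed class.
\end{definition}

\begin{definition}
  A \emph{hierarchy} is a sequence of universes
  $(u_n\colon\tilde U_n\to U_n)_{n<\alpha}$ such that $u_m$ and $U_m\to1$ are
  $u_n$-small whenever $m<n$. A \emph{model} is a locally cartesian closed
  category with $\cS$-inductive types and a hierarchy. Morphisms of models
  preserve finite limits, dependent products, $\cS$-inductive types, and each
  $u_n$.
\end{definition}

\begin{theorem}
  \label{thm-presentable}
  The category $\Mod$ of small models is presentable, and the forgetful functor
  $\Mod\to\Lex$ has a left adjoint. Let $\iota\colon D\to C$ be the unit at $D$.
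  For every locally small model $G$, restriction along $\iota$ is an equivalence
  from the space of morphisms of models $C\to G$ to the space of lex functors
  $D\to G$.
\end{theorem}

\begin{proof}
  Choose an uncountable regular $\lambda$ such that all signatures in $\cS$ are
  $\lambda$-small. For such a signature and $C\in\LCCC$, let $\Par(C)$ be the
  space of parameters and $\Tot(C)\to\Par(C)$ the category over it with fibers
  $\Alg(f)$. These are cut out of $\Fun(P,C)^{\simeq}$ and of
  $\Fun(T,C)\times_{\Fun(P,C)}\Par(C)$ by requiring fewer than $\lambda$
  comparison morphisms to be invertible. Hence
  $C\mapsto(\Tot(C)\to\Par(C))$ preserves small limits and $\lambda$-filtered
  colimits. Since $\Par(C)$ is a space, the projection has a left adjoint exactly
  when its fibers have initial objects, and a mate is invertible exactly when
  these are preserved. The category of categories with $\cS$-inductive types is
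  thus the pullback of
  \[
    \LCCC\longrightarrow\textstyle\prod_{\cS}\Fun([1],\Cat)
    \longleftarrow\prod_{\cS}\RAdj .
  \]
  Adding a sequence of $\alpha$ morphisms is a further pullback, of the
  forgetful functor from pointed spaces along
  $C\mapsto\prod_{n<\alpha}\Hom([1],C)$. By (P1) and (P3) the result is
  presentable, with limits and $\lambda$-filtered colimits computed in $\Cat$.

  It contains $\Mod$ as a full subcategory. In a limit or filtered colimit of lex
  categories, the space of pullback squares between two morphisms is the limit or
  colimit of the corresponding spaces. So univalence passes to limits and
  filtered colimits. It also follows that a morphism in a limit of models is
  $u_n$-small if and only if its components are. In a $\lambda$-filtered colimit,
  any $\lambda$-small diagram comes from some stage, and its $u_n$-small
  morphisms all become $u_n$-small at some later stage. The remaining conditions
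  on a hierarchy therefore pass to limits and $\lambda$-filtered colimits. Now
  (P2) and (P1) give the first assertion.

  In a locally small model $G$, closing a small set of objects under the
  operations in $\lambda$ steps produces a small full submodel. So $G$ is the
  directed union of its small full submodels, and every functor from a small
  category factors through one of them. This reduces the last assertion to the
  case of small $G$.
\end{proof}

We call $\iota\colon D\to C$ the \emph{free model} on $D$. The terminal category
$1$ is initial in $\Lex$, so the free model on $1$ is the initial model.

\section{Examples of higher inductive types}
\label{sec-examples}

We first build signatures from sorts and constructors, and then compare with
\cite{u}. The proof of Theorem~\ref{thm-canonicity} does not depend on this
section.

\subsection{Sorts and constructors}

Given lex functors $i\colon P\to T$ and $f\colon P\to C$, write $\Ext(f)$ for the
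category of lex extensions of $f$ along $i$, with the natural transformations
restricting to the identity of $f$. For a finitary signature this is $\Alg(f)$.

\begin{lemma}
  \label{lem-terminal}
  A morphism $i\colon P\to T$ in $\Lex$ is fully faithful with a lex left adjoint
  $q$ if and only if every $\Ext(f)$ has a terminal object and these are
  preserved by lex functors $C\to C'$. The terminal object is then $fq$.
\end{lemma}

\begin{proof}
  If $q$ exists, then $\Ext(f)$ is a full subcategory of $\Fun(T,C)/fq$
  containing $fq$. Conversely, let $q$ be terminal in $\Ext(\id_P)$, so that
  $qi\simeq\id$. As $iq$ is terminal in $\Ext(i)$, there is
  $\eta\colon\id_T\to iq$ restricting to the identity on $P$. The transformation
  $q\eta$ is an endomorphism of a terminal object and hence the identity. These
  are the triangle identities for an adjunction $q\dashv i$ with invertible
  counit.
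\end{proof}

\begin{construction}
  We extend a signature $(P,T,\Phi)$ in three ways. To adjoin data to $T$ means
  to do so freely, by a pushout in $\Lex$.
  \begin{enumerate}
  \item[(a)] \emph{Sort.} For $x\in T$, adjoin an object $y$ and a morphism
    $y\to x$.
  \item[(b)] \emph{Constructor.} For a vertical morphism $y\to x$, adjoin a
    section.
  \item[(c)] \emph{Function type.} For $v\colon b\to a$ in $P$ and a vertical
    $z\to b$, adjoin a sort $e\to a$ and a morphism $b\times_ae\to z$ over $b$,
    and add this cone to $\Phi$.
  \end{enumerate}
\end{construction}

The results are again signatures. Indeed, in (a) and (b) an object of the new
$\Ext(f)$ is an old object $M$ together with an object over $M(x)$, or with a
section of $M(y)\to M(x)$. Extend $fq$ by the identity of $fq(x)$, or by the unique
section. Each morphism $M\to fq$ extends uniquely over the new data, so this
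extension is terminal and Lemma~\ref{lem-terminal} applies. We also see that new
sorts are vertical and that vertical morphisms stay so.

If $y\to a$ is vertical, then (b) applied to $x\times_ay\to x$ adjoins a morphism
$x\to y$ over $a$. This justifies (c). Applied to the equalizer over $a$ of two
such morphisms, (b) adjoins a path between them. Step (c) does not change the
algebras in a locally cartesian closed category, because universal cones exist
uniquely and functorially. The three steps are modelled on the rules of
\cite{kk}, although we do not give a formal interpretation of that syntax.

In the next two examples we start from $T=P$ and describe the algebras in the
context $1$. For a general context one passes to a slice.

\begin{example}[W-types]
  Let $P$ be the free lex category on a morphism $v\colon b\to a$. Adjoin a sort
  $y\to1$, the function type $e\to a$ for $b\times y\to b$, and a morphism
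  $e\to y$. For a parameter $v\colon B\to A$, the algebras are those of the
  polynomial endofunctor $X\mapsto\sum_{a:A}X^{B_a}$. The initial one is the
  W-type of $v$.
\end{example}

\begin{example}[Localizations]
  Let $P$ be the free lex category on an object $x$ and morphisms $a\to b\to k$.
  Adjoin a sort $y\to1$, a morphism $x\to y$, and the function types $e_a\to k$
  and $e_b\to k$ for $a\times y\to a$ and $b\times y\to b$. Adjoin
  $r\colon e_b\to e_a$ over $k$ and a path between the two resulting morphisms
  $a\times_ke_b\to y$. In an algebra these last two data are uniquely determined,
  and $r$ is the restriction map. Finally adjoin a section of $r$ and a section
  of that section, which amounts to inverting $r$.

  A parameter is an object $x$ and a morphism $g\colon A\to B$ over some $K$. An
  algebra is an object $y$ under $x$ which is \emph{$g$-local}, meaning that
  $(K\times y)^B\to(K\times y)^A$ is invertible in $C/K$. The initial algebra is
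  the localization $x\to Lx$ of \cite{rss}.
\end{example}

\subsection{Limit theories}

We recall what we need from \cite[Section 4]{u}. To a lex category $C$ are
associated cartesian fibrations $A(C)\to\Th(C)\to C$. An object $t$ of $\Th(C)$
over $c$ is a limit theory in context $c$, and the fiber $A(C)_t$ is its category
of algebras. In the sense of \cite{u}, $C$ has higher inductive types if each
$A(C)_t$ has an initial object and these are stable under reindexing along
morphisms of $C$. A lex functor preserves higher inductive types if it preserves
these initial objects.

The triple $\bA(C)=(C,\Th(C),A(C))$ belongs to the $2$-category $\Sem$ of limit
metatheories with a semantics \cite[Definition 4.6]{u}. Limits, filtered colimits,
and powers in $\Sem$ are computed componentwise. Lemmas 4.5, 4.11, and 4.14 and
Propositions 2.11 and 2.23 of \cite{u} give the following.
\begin{enumerate}
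\item[($*$)] $\bA$ is left $2$-adjoint to the forgetful functor $\Sem\to\Lex$,
  with invertible unit. Each counit $\bA(C)\to(C,T',A')$ induces an equivalence
  $A(C)_t\simeq A'_{t'}$, where $t'$ is the image of $t$.
\end{enumerate}

\begin{proposition}
  \label{prop-comparison}
  There is a small set $\Slim$ of finitary signatures with the following
  property. A locally cartesian closed category has $\Slim$-inductive types if
  and only if it has higher inductive types in the sense of \cite{u}. A lex
  functor between such categories preserves the former if and only if it
  preserves the latter.
\end{proposition}

\begin{proof}
  Write $\Theta(C)$ for the fiber of $\Th(C)$ over $1$, and $F(t)$ for the image
  of a theory $t$ under a lex functor $F$.

  We first remove contexts. Let $\bA(C)|_c$ be the pullback of $\bA(C)$ along
  $C/c\to C$. It is an object of $\Sem$, because $C/c\to C$ preserves pullbacks
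  and induces equivalences on slices. For $p\colon c'\to c$, reindexing along the
  projections $p^*x\to x$ defines a morphism $\bA(C)|_c\to\bA(C)|_{c'}$ over
  $p^*$. Here we use that all the structure of an object of $\Sem$ is stable
  under reindexing, the indexed coproducts by the Beck--Chevalley condition. A
  lex functor $F\colon C\to C'$ induces morphisms $\bA(C)|_c\to\bA(C')|_{Fc}$.
  The counits $\bA(C/c)\to\bA(C)|_c$ commute with both kinds of morphisms, and by
  ($*$) they are equivalences on categories of algebras. Moreover,
  $\Theta(C/c)\to\Th(C)_c$ is essentially surjective. Indeed, for $t$ over $c$,
  naturality at $c\to1$ shows that the reindexing of $t$ along a projection
  $c\times c\to c$ comes from $\Th(C/c)$, and reindexing along the diagonal
  recovers $t$.

  Thus $C$ has higher inductive types in the sense of \cite{u} if and only if
  $A(C/c)_t$ has an initial object for all $c$ and all $t\in\Theta(C/c)$, and the
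  pullback functors preserve these objects. Preservation by $F$ can be tested on
  the same objects.

  Now let $P$ be a compact object of $\Lex$ and let $t\in\Theta(P)$. Consider the
  functor
  \[
    a\colon\Lex_{P/}\to\Cat,\qquad a(f\colon P\to C)=A(C)_{f(t)}.
  \]
  It preserves filtered colimits because $\bA$ does. Applying ($*$) to a limit of
  objects $\bA(C_j)$ shows that it preserves small limits. Applying ($*$) to the
  power of $\bA(C)$ by $[n]$ shows that it sends $P\to C\to\Fun([n],C)$ to
  $\Fun([n],a(f))$, naturally in $[n]$ and $f$. By (P1), the functor
  $f\mapsto a(f)^{\simeq}$ is corepresented by some $i\colon P\to T$. The space of
  functors $[n]\to a(f)$ is then the space of lex functors $T\to\Fun([n],C)$
  under $P$, which is the space of functors $[n]\to\Ext(f)$. Hence
  $a(f)\simeq\Ext(f)$ naturally in $f$.

  We claim that $i$ is a finitary signature. By ($*$) for the terminal object of
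  $\Sem$, the fibration $A(1)\to\Th(1)$ is an equivalence. The functor $C\to1$ has
  a right adjoint in $\Lex$, which induces an adjunction $L\dashv R$ between
  $\bA(C)$ and $\bA(1)$. Let $s=f(t)$ and let $z\in A(1)$ lie over $Ls$. For
  $m\in A(C)_s$ we have
  \[
    \Hom(m,Rz)\simeq\Hom(Lm,z)\simeq\Hom(Ls,Ls)\simeq\Hom(s,RLs).
  \]
  So the cartesian lift of $Rz$ along the unit $s\to RLs$ is terminal in
  $A(C)_s$. Lex functors $C\to C'$ commute with these adjunctions and therefore
  preserve this terminal object. Lemma~\ref{lem-terminal} proves the claim.

  Let $\Slim$ consist of the signatures obtained from all pairs $(P,t)$. Every
  small lex category is a filtered colimit of compact ones
  \cite[Section 2.2]{u}, and $\Theta$ preserves filtered colimits. So every
  object of $\Theta(C/c)$ has the form $f(t)$ for some $(P,t)$ and some lex
  $f\colon P\to C/c$, that is, some parameter with context $c$. The proposition
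  follows, stability under pullback being automatic by
  Corollary~\ref{cor-stable}.
\end{proof}

The signatures in $\Slim$ consist of compact objects of $\Lex$ and do not depend
on the ambient Grothendieck universe. The proposition thus applies to large
categories too.

\section{Gluing}
\label{sec-gluing}

Let $D$ be a small category, let $C$ be a small category with $\cS$-inductive
types, and let $N\colon C\to\Psh(D)$ be a lex functor. We study the comma
category
\[
  G=(\Psh(D)\downarrow N).
\]
An object $X$ consists of $\pi X\in C$ and a map of presheaves $X_0\to N\pi X$.
The category $G$ is locally small, and its finite limits are componentwise. The
projection $\pi\colon G\to C$ has the fully faithful right adjoint $J$ given by
$\pi Jx=x$ and $(Jx)_0=Nx$. The morphisms to $X$ which are inverted by $\pi$ form
a category equivalent to $\Psh(D)/X_0$.

An inaccessible cardinal $\kappa$ is \emph{large enough} if $C$, $D$, the values
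of $N$, and the signatures in $\cS$ are $\kappa$-small. We then write
$G_\kappa\subset G$ for the full subcategory of objects $X$ with $X_0$
$\kappa$-small.

\subsection{Initial algebras}

Let $v\colon B\to A$ and $X\to B$ be morphisms in $G$. Put
\[
  \bar X=B\times_{J\pi B}J\pi X,\qquad
  \bar E=A\times_{J\pi A}J\bigl((\pi v)_*\pi X\bigr).
\]
The morphism $X\to\bar X$ is inverted by $\pi$. Projection and evaluation give a
span of presheaves
\[
  \bar E_0\xleftarrow{\ \pr\ }(B\times_A\bar E)_0\xrightarrow{\ \ev\ }\bar X_0.
\]
The next lemma is the usual formula for dependent products in a gluing; compare
\cite{shulman}.

\begin{lemma}
  \label{lem-glued-product}
  The dependent product $v_*X$ exists and is the object over $\bar E$
  corresponding to $\pr_*\ev^*X_0\in\Psh(D)/\bar E_0$. The functors $\pi$ and $J$
  preserve dependent products. For large enough $\kappa$, the subcategory
  $G_\kappa$ is closed under them.
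\end{lemma}

\begin{proof}
  For $X'\to A$, adjointness gives
  \[
    \Hom_A(X',\bar E)\simeq\Hom_{\pi B}(\pi(v^*X'),\pi X)
    \simeq\Hom_B(v^*X',\bar X).
  \]
  Fix a point of this space. Its lifts to the proposed object are the maps
  $X'_0\to\pr_*\ev^*X_0$ over $\bar E_0$. These correspond to the maps
  $(v^*X')_0\to X_0$ over $\bar X_0$, that is, to its lifts to $X$. This proves the
  formula, from which the claims about $\pi$ and $G_\kappa$ follow. If $A$, $B$,
  and $X$ are in the image of $J$, then $X\simeq\bar X$, and so
  $v_*X\simeq\bar E\simeq J((\pi v)_*\pi X)$.
\end{proof}

\begin{theorem}
  \label{thm-gluing}
  The category $G$ has $\cS$-inductive types, and $\pi$ preserves them. If
  $\kappa$ is large enough and a parameter takes values in $G_\kappa$, then so
  does its initial algebra.
\end{theorem}

\begin{proof}
  Let $f$ be a parameter in $G$ and let $I$ be initial in $\Alg(\pi f)$. By
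  Lemmas~\ref{lem-adjoint} and~\ref{lem-glued-product}, the functor
  $\pi\colon\Alg(f)\to\Alg(\pi f)$ has a right adjoint $R$, and $\pi R\simeq\id$.
  Let $\cD\subset\Alg(f)/RI$ be the full subcategory of morphisms inverted by
  $\pi$.

  An initial object $M$ of $\cD$ is initial in $\Alg(f)$. Indeed, let
  $M'\in\Alg(f)$. The space $\Hom(M,R\pi M')\simeq\Hom(I,\pi M')$ is contractible,
  and its point factors through $RI$. Therefore
  \[
    \Hom(M,M')\simeq\Hom_{RI}(M,\,M'\times_{R\pi M'}RI),
  \]
  which is contractible because the pullback belongs to $\cD$.

  To construct an initial object of $\cD$, put $Z=(RI)_0\colon T\to\Psh(D)$ and
  $\cE=\Fun(T,\Psh(D))/Z$. This is the category of presheaves on a small category
  $K$, whose objects are the points of the spaces $Z(t)(d)$. By
  Lemma~\ref{lem-glued-product}, $\cD$ is the full subcategory of those
  $M\in\cE$ satisfying the following conditions.
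  \begin{enumerate}
  \item $M(p)\to Z(p)$ is invertible for $p\in P$.
  \item $M$ preserves pullbacks.
  \item For each cone $(v\colon b\to a,z,e,\ev)$ in $\Phi$, the map
    $M(e)\to\pr_*\ev^*M(z)$ over $Z(e)$ is invertible.
  \end{enumerate}
  In the third condition, $\pr$ and $\ev$ are the legs of
  $Z(e)\leftarrow Z(b\times_ae)\to Z(z)$. The map is the transpose of $M(\ev)$,
  where we use the first two conditions to identify $M(b\times_ae)$ with
  $\pr^*M(e)$.

  We express these conditions as locality. For $B\to Z(t)$, the functor
  $M\mapsto\Hom_{Z(t)}(B,M(t))$ on $\cE$ is corepresented by
  $t_!B=\Hom_T(t,-)\times B$. Below, $B$ ranges over representable presheaves.
  The first condition is locality for the maps $\emptyset\to p_!B$ with
  $B\to Z(p)$. As $Z$ preserves pullbacks, the second is locality for the maps
  \[
    (t_1)_!B\sqcup_{(t_0)_!B}(t_2)_!B\longrightarrow t_!B
  \]
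  with $t=t_1\times_{t_0}t_2$ and $B\to Z(t)$. These two conditions thus define a
  reflective subcategory $\cE'\subset\cE$, with reflection $L$. For $M\in\cE'$,
  the third condition says that the natural maps
  \[
    \Hom_{Z(e)}(B,M(e))\longrightarrow\Hom_{Z(z)}(\pr^*B,M(z))
  \]
  are invertible for all $B\to Z(e)$. By the Yoneda lemma in $\cE'$, these maps
  are induced by morphisms $L(z_!\pr^*B)\to L(e_!B)$. Hence $\cD$ consists of the
  local objects for a small set $\Lambda$ of morphisms in $\cE$, and the
  reflection of $\emptyset$ is initial in $\cD$. Its image under $\pi$ is $I$.

  Suppose that $f$ takes values in $G_\kappa$. Then $Z$ and $K$ are
  $\kappa$-small. Lemma~\ref{lem-small-localization} shows first that $L$
  preserves $\kappa$-small objects. So $\Lambda$ satisfies the hypotheses of that
  lemma too, and the reflection of $\emptyset$ is $\kappa$-small.
\end{proof}

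Taking $C=1$ shows that $\Psh(D)$ has $\cS$-inductive types.

\begin{corollary}
  \label{cor-finitary-equivalence}
  For a finitary signature in $\cS$, the functor $J$ preserves initial algebras
  if and only if $N$ does.
\end{corollary}

\begin{proof}
  The lex functor $X\mapsto X_0$ has the right adjoint $F\mapsto(F\to N1)$. By
  Lemma~\ref{lem-adjoint}, both it and $\pi$ preserve initial algebras. They are
  jointly conservative, and initial algebras exist in $G$. So an algebra $M$ in
  $G$ is initial if and only if $\pi M$ and $M_0$ are. Apply this to $M=JI$.
\end{proof}

\subsection{Universes}

From now on $D$ is lex, $\iota\colon D\to C$ is a lex functor, and
$Nx=\Hom(\iota(-),x)$. The canonical map $\nu\colon\yo\to N\iota$ defines a lex
functor
\[
  Y\colon D\to G,\qquad Yd=(\yo d\to N\iota d),
\]
with $\pi Y=\iota$. By the Yoneda lemma, $\Hom(Yd,X)\simeq X_0(d)$. The
\emph{$D$-fibers} of a morphism $X'\to X$ are the objects $\xi^*X'$ for
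$d\in D$ and $\xi\colon Yd\to X$.

\begin{lemma}
  \label{lem-fibers}
  A morphism over $X$ which is inverted by $\pi$ is invertible if it is so on all
  $D$-fibers. For large enough $\kappa$, the $D$-fibers of $X'\to X$ are in
  $G_\kappa$ if and only if all the maps $X'_0(d)\to X_0(d)$ have $\kappa$-small
  fibers.
\end{lemma}

\begin{proof}
  The fiber of $(\xi^*X')_0(d')\to\Hom(d',d)$ over $h$ is the fiber of
  $X'_0(d')\to X_0(d')$ over $h^*\xi$. Every fiber of $X'_0\to X_0$ occurs in this
  way, with $h=\id$.
\end{proof}

\begin{definition}
  A full subcategory $\cK\subset G$, closed under equivalence, is
  \emph{admissible} if the following hold.
  \begin{enumerate}
  \item[(A1)] $\cK$ contains every $Yd$ and is closed under finite limits and
    dependent products.
  \item[(A2)] If a parameter for a signature in $\cS$ takes values in $\cK$, then
    so does its initial algebra.
  \item[(A3)] If $X$ and all $D$-fibers of $X'\to X$ are in $\cK$, then so is
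    $X'$.
  \end{enumerate}
  For a universe $u$ in $C$, let $\cW(u,\cK)$ be the class of morphisms $v$ in
  $G$ such that $\pi v$ is $u$-small and all $D$-fibers of $v$ are in $\cK$.
\end{definition}

By (A1), a morphism $v$ between objects of $\cK$ is in $\cW(u,\cK)$ as soon as
$\pi v$ is $u$-small.

\begin{lemma}
  \label{lem-closed}
  If $\cK$ is admissible, then $\cW(u,\cK)$ is a closed class.
\end{lemma}

\begin{proof}
  The class is stable under pullback and contains the equivalences. The condition
  on $\pi v$ is preserved by all the operations, because $\pi$ preserves them and
  $u$ is a universe. It remains to consider $D$-fibers.

  A $D$-fiber of the diagonal of $v\colon X'\to X$ has the form
  $Yd\times_{\xi^*X'}Yd$, so (A1) applies. Composites, dependent products, and
  initial algebras over a base $X$ commute with pullback along
  $\xi\colon Yd\to X$, the last by Corollary~\ref{cor-stable}. We may thus assume
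  that $X=Yd$, and we have to show that the objects constructed are in $\cK$. By
  (A3) all the objects they are constructed from are in $\cK$. The claim follows
  from (A1) and (A2).
\end{proof}

\begin{lemma}
  \label{lem-glued-universe}
  Let $u\colon\tilde U\to U$ be a universe in $C$ and let $\kappa$ be large
  enough. There is a universe $w$ in $G$ with $\pi w\simeq u$ whose small
  morphisms form the class $\cW(u,G_\kappa)$. Its domain and codomain are in
  $G_{\kappa'}$ for every inaccessible $\kappa'>\kappa$.
\end{lemma}

\begin{proof}
  The subcategory $G_\kappa$ is admissible by Lemma~\ref{lem-glued-product},
  Theorem~\ref{thm-gluing}, and Lemma~\ref{lem-fibers}. By Lemma~\ref{lem-closed}
  it remains to classify $\cW(u,G_\kappa)$, for which we follow \cite{shulman}.

  Let $V(d)$ be the space of $\kappa$-small presheaves over $\yo d$. By descent
  \cite[Theorem 6.1.3.9]{htt}, $\Hom(F,V)$ is the space of maps to $F$ with
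  $\kappa$-small fibers. Define $W\in G$ by $\pi W=U$ and
  $W_0=(Nu)_*(N\tilde U\times V)$. A morphism $X\to W$ consists of a $u$-small
  morphism $x'\to\pi X$ and a map $X'_0\to X_0\times_{N\pi X}Nx'$ with
  $\kappa$-small fibers. Since $N$ has $\kappa$-small values, the last condition
  holds exactly when $X'_0\to X_0$ has $\kappa$-small fibers. By
  Lemma~\ref{lem-fibers}, $\Hom(X,W)$ is naturally the space of morphisms to $X$
  in $\cW(u,G_\kappa)$. Let $w$ correspond to the identity of $W$. It is univalent
  and lies over $u$. The last claim holds because $V$ is $\kappa'$-small.
\end{proof}

\section{Canonicity for higher inductive types}
\label{sec-canonicity}

Let $\iota\colon D\to C$ be the free model on a small lex category $D$, with
hierarchy $(u_n\colon\tilde U_n\to U_n)_{n<\alpha}$. We keep the notation $N$, $G$,
$\pi$, $J$, and $Y$ of Section~\ref{sec-gluing}. When $D=1$, the model $C$ is
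initial, $N=\Gamma$, and $G$ is the Freyd cover.

A \emph{lift} is a hierarchy in $G$ which $\pi$ sends to $(u_n)$. There is at least
one. Choose large enough inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, one for
each $n<\alpha$, and let $w_n$ be the universe given by
Lemma~\ref{lem-glued-universe} for $u_n$ and $\kappa_n$. For $m<n$, the domain and
codomain of $w_m$ are in $G_{\kappa_n}$, so $(w_n)$ is a lift. We will compare
several lifts.

\begin{lemma}
  \label{lem-retract}
  Every lift determines a morphism of models $H\colon C\to G$ with
  $H\iota\simeq Y$ and $\pi H\simeq\id$. The unit $\varepsilon\colon H\to J\pi
  H\simeq J$ has a natural section $\sigma$. Moreover, $\iota$ is fully faithful,
  so that $Y\simeq J\iota$.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm-gluing}, the lift makes $G$ a model and $\pi$ a morphism of
  models. Theorem~\ref{thm-presentable} extends $Y$ to $H$, and it extends the
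  identification $\pi Y=\iota$ to $\pi H\simeq\id$. Write $H_0x=(Hx)_0$. Then
  $H_0\iota\simeq\yo$, and $\varepsilon_0\colon H_0\to N$ restricts to $\nu$ along
  $\iota$.

  The map $\nu$ exhibits $N$ as the left Kan extension of $\yo$ along $\iota$,
  because $\Hom(\iota d,-)$ is the left Kan extension of $\Hom(d,-)$ for each $d$.
  So there is $\sigma_0\colon N\to H_0$ with $(\sigma_0\iota)\nu\simeq\id$, and
  uniqueness gives $\varepsilon_0\sigma_0\simeq\id$. This defines $\sigma$. It
  also shows that $\sigma_0\iota$ is inverse to $\nu$, so $\iota$ is fully
  faithful.
\end{proof}

\begin{definition}
  An object $x\in C$ is \emph{$H$-standard} if $\varepsilon_x$ is invertible, or
  equivalently if $Hx$ is in the image of $J$.
\end{definition}

\begin{lemma}
  \label{lem-standard}
  Let $H$ be determined by a lift.
  \begin{enumerate}
  \item The $H$-standard objects include every $\iota d$ and are closed under
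    finite limits and dependent products.
  \item If a parameter $f$ for a signature in $\cS$ has $H$-standard values, then
    so does its initial algebra $I$, and $JI$ is initial in $\Alg(Jf)$.
  \item Let $z\to x$ be a morphism. If $x$ and all the pullbacks $a^*z$ along
    morphisms $a\colon\iota d\to x$ are $H$-standard, then so is $z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We have $H\iota\simeq J\iota$. The functor $H$ preserves finite limits and
  dependent products, and the image of $J$ is closed under both by
  Lemma~\ref{lem-glued-product}.

  (2) The transformation $\varepsilon f$ is invertible and has the section
  $\sigma f$, so $(\sigma\varepsilon)f\simeq\id$. Therefore
  $(\sigma\varepsilon)I\colon HI\to HI$ underlies an endomorphism in $\Alg(Hf)$.
  Since $HI$ is initial there, $(\sigma\varepsilon)I\simeq\id$. Hence
  $\varepsilon I\colon HI\to JI$ is invertible. It identifies the parameter and
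  algebra $(Hf,HI)$ with $(Jf,JI)$, so $JI$ is initial.

  (3) The morphism $\varepsilon_z$ lies over $Hx\simeq Jx$ and is inverted by
  $\pi$. Every morphism $Yd\to Jx$ has the form $Ja$ for some
  $a\colon\iota d\to x$. Since $H$ and $J$ are lex, the pullback of
  $\varepsilon_z$ along it is $\varepsilon_{a^*z}$. Apply Lemma~\ref{lem-fibers}.
\end{proof}

Let $\cK_H\subset G$ consist of the objects equivalent to $Jx$ for an $H$-standard
$x$.

\begin{lemma}
  \label{lem-subuniverse}
  The subcategory $\cK_H$ is admissible. For every universe
  $u\colon\tilde U\to U$ in $C$ there is a monomorphism $U'\to JU$, inverted by
  $\pi$, such that the pullback $u'$ of $Ju$ to $U'$ is a universe whose small
  morphisms form the class $\cW(u,\cK_H)$.
\end{lemma}

\begin{proof}
  For $v\colon X'\to X$ in $G$, consider the comparison morphism
  \[
    \gamma_v\colon X'\to X\times_{J\pi X}J\pi X',
  \]
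  which is inverted by $\pi$. As $Yd$ is in the image of $J$, the pullback of
  $\gamma_v$ along $\xi\colon Yd\to X$ is the unit $\xi^*X'\to J\pi(\xi^*X')$. By
  Lemma~\ref{lem-fibers}, $\gamma_v$ is invertible if and only if all $D$-fibers
  of $v$ are in the image of $J$.

  Conditions (A1) and (A2) are parts (1) and (2) of Lemma~\ref{lem-standard}. In
  the situation of (A3), $\gamma_v$ is invertible and $X$ is in the image of $J$.
  So $X'$ is in the image of $J$ too, and part (3) shows that $X'\in\cK_H$.

  The functor $C/\pi X\to G/X$ sending $x'$ to $X\times_{J\pi X}Jx'$ is fully
  faithful, and its image consists of those $v$ with $\gamma_v$ invertible. Since
  $\Hom(X,JU)\simeq\Hom(\pi X,U)$, it follows that $Ju$ is univalent. It also
  follows that $v$ is $Ju$-small exactly when $\pi v$ is $u$-small and all
  $D$-fibers of $v$ are in the image of $J$.

  Let $U'_0(d)\subset\Hom(\iota d,U)$ be the union of the components of those $a$
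  for which $a^*\tilde U$ is $H$-standard. This is a subpresheaf of $NU$ by
  Lemma~\ref{lem-standard}(1), and it defines $U'\to JU$. The classifying
  morphism $X\to JU$ of a $Ju$-small $v$ factors through $U'$ exactly when all
  $D$-fibers of $v$ are in $\cK_H$. Thus $u'$ is univalent and classifies
  $\cW(u,\cK_H)$. It is a universe by Lemma~\ref{lem-closed}.
\end{proof}

\begin{proposition}
  \label{prop-lift}
  The sequence $(Ju_n)_{n<\alpha}$ is a lift.
\end{proposition}

\begin{proof}
  As $J$ is lex, $Ju_m$ and $JU_m\to1$ are $Ju_n$-small for $m<n$. We show by
  induction on $n$ that $Ju_n$ is a universe. Assume this below $n$. The image of
  $J$ is contained in $G_{\kappa_0}$, so
  \[
    (Ju_0,\dots,Ju_{n-1},w_n,w_{n+1},\dots)
  \]
  is a lift. Let $H$ be the morphism it determines, and let $u'$ and
  $U'\to JU_n$ be given by Lemma~\ref{lem-subuniverse} for $H$ and $u_n$. We claim
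  that
  \[
    (Ju_0,\dots,Ju_{n-1},u',w_{n+1},\dots)
  \]
  is also a lift. For $m<n$ we have $Hu_m\simeq Ju_m$, so $\tilde U_m$ and $U_m$
  are $H$-standard. Hence $Ju_m$ and $JU_m\to1$ belong to $\cW(u_n,\cK_H)$, that
  is, they are $u'$-small. The domain and codomain of $u'$ are in $G_{\kappa_0}$,
  so $u'$ and $U'\to1$ are $w_k$-small for $k>n$. This proves the claim.

  Let $H'$ be determined by the second lift. Then $H'U_n\simeq U'$. By
  Lemma~\ref{lem-retract} applied to $H'$, the unit $U'\to J\pi U'$ has a section.
  But this unit is the monomorphism $U'\to JU_n$, which is therefore invertible.
  Hence $Ju_n\simeq u'$ is a universe.
\end{proof}

\begin{theorem}
  \label{thm-canonicity}
  Let $\cS$ be a small set of signatures, let $\alpha\le\omega$, and let
  $\iota\colon D\to C$ be the free model on a small lex category. Then $\iota$ is
  fully faithful, and
  \[
    J\colon C\longrightarrow(\Psh(D)\downarrow N)
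  \]
  preserves finite limits, dependent products, and $\cS$-inductive types, and
  sends the hierarchy of $C$ to a hierarchy.
\end{theorem}

\begin{proof}
  Full faithfulness is part of Lemma~\ref{lem-retract}. Let $H$ be determined by
  the lift $(Ju_n)$ of Proposition~\ref{prop-lift}, and let $C'\subset C$ be the
  full subcategory of $H$-standard objects. It contains every $\tilde U_n$ and
  $U_n$. By Lemma~\ref{lem-standard}, $C'$ is a model, the inclusion is a morphism
  of models, and $\iota$ factors through it. As $C$ is free on $D$, the inclusion
  has a section, so $C'=C$. Thus $J$ is equivalent to the morphism of models $H$.
\end{proof}

\begin{corollary}
  \label{cor-finitary}
  The functor $N\colon C\to\Psh(D)$ preserves the initial algebras of all finitary
  signatures in $\cS$. If $\Slim\subset\cS$, then $N$ preserves higher inductive
  types in the sense of \cite{u}.
\end{corollary}

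\begin{proof}
  Combine the theorem with Corollary~\ref{cor-finitary-equivalence} and
  Proposition~\ref{prop-comparison}.
\end{proof}

The case $\cS=\Slim$, $\alpha=0$, $D=1$ is \cite[Theorem 6.11]{u}. For $D=1$ and any
$\cS\supset\Slim$ and $\alpha$, it follows by \cite[Section 5]{u} that $\Gamma$
preserves finite colimits, the natural number object, and truncations. So closed
natural numbers are numerals, the disjunction and existence properties hold, and
the closed terms of $\pi_n(S^k)$ form the usual homotopy group.

We now spell out the theorem for two infinitary types. We write $B_a$ for the
fiber of $B\to A$ over a closed term $a\colon1\to A$.

\begin{corollary}
  Suppose that $\cS$ contains the signature of W-types. Let $W$ be the W-type of a
  morphism $v\colon B\to A$ in the initial model. Let $Q$ be a family of spaces
  over $\Gamma W$ with a family of maps
  \[
    \varphi_{a,h}\colon\prod_{b\in\Gamma B_a}Q(hb)\longrightarrow Q(\sup(a,h))
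  \]
  indexed by the space of pairs of $a\colon1\to A$ and $h\colon B_a\to W$. Then the
  space of sections $s$ of $Q$ equipped with a homotopy
  $s(\sup(a,h))\simeq\varphi_{a,h}(b\mapsto s(hb))$ is contractible.
\end{corollary}

\begin{proof}
  The family $Q$ is a morphism $X\to JW$ inverted by $\pi$. Apply the polynomial
  functor of $Jv$ to it. By Lemma~\ref{lem-glued-product}, the result is the
  family over the space of pairs $(a,h)$ with fibers
  $\prod_{b\in\Gamma B_a}Q(hb)$. So $\varphi$ makes $X\to JW$ a morphism of
  algebras, and the space in question is its space of sections. This is
  contractible because $JW$ is initial.
\end{proof}

\begin{corollary}
  \label{cor-localization}
  Suppose that $\cS$ contains the signature of localizations. In the initial
  model, let $\eta\colon x\to Lx$ be the localization at a morphism
  $g\colon A\to B$ over $K$. Then $\Gamma\eta$ is in the left class of the
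  factorization system on $\Spc$ generated by the maps
  $\Gamma g_k\colon\Gamma A_k\to\Gamma B_k$ for $k\colon1\to K$. In particular, if
  these maps are all equivalences, or all $n$-connected, then so is $\Gamma\eta$.
\end{corollary}

\begin{proof}
  Let $Q\to\Gamma Lx$ be right orthogonal to every $\Gamma g_k$. Since the right
  class is stable under pullback, it suffices to show that sections of $Q$ are
  equivalent, by restriction, to lifts of $\Gamma\eta$ to $Q$.

  Regard $Q$ as a morphism $X\to JLx$ inverted by $\pi$. The restriction map
  $(JK\times X)^{JB}\to(JK\times X)^{JA}$ is inverted by $\pi$ because $Lx$ is
  $g$-local. By Lemma~\ref{lem-glued-product}, on the fiber over $k\colon1\to K$
  and $h\colon B_k\to Lx$ it is the map
  \[
    \prod_{b\in\Gamma B_k}Q(hb)\longrightarrow\prod_{a\in\Gamma A_k}Q(hg_ka),
  \]
  which is invertible by orthogonality. So $X$ is $Jg$-local. By
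  Theorem~\ref{thm-canonicity}, $J\eta$ is the localization at $Jg$. Hence
  \[
    \Hom(JLx,X)\simeq\Hom(Jx,X),\qquad\Hom(JLx,JLx)\simeq\Hom(Jx,JLx).
  \]
  Taking fibers over the identity and over $J\eta$ gives the required
  equivalence.
\end{proof}

Finally, part of the theorem survives propositional resizing. A \emph{subobject
classifier} is a univalent monomorphism $\top$, with codomain $\Omega$, of which
every monomorphism is a pullback. An \emph{impredicative model} is a model with a
subobject classifier such that, if $\alpha>0$, the morphisms $\top$ and
$\Omega\to1$ are $u_0$-small. Morphisms are required to preserve $\top$. Being monic
is detected componentwise in a limit and at some stage in a filtered colimit. So
the proof of Theorem~\ref{thm-presentable}, with one more distinguished morphism,
constructs free impredicative models.

\begin{theorem}
  \label{thm-impredicative}
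  Let $\iota\colon D\to C$ be the free impredicative model on a small lex
  category. Then $\iota$ is fully faithful, and the conclusions of
  Corollary~\ref{cor-finitary} hold.
\end{theorem}

\begin{proof}
  Monomorphisms in $G$ are componentwise. Hence the construction in
  Lemma~\ref{lem-glued-universe}, with $u=\top$ and with $V$ the subobject
  classifier of $\Psh(D)$, gives a subobject classifier in $G$ preserved by $\pi$.
  If $\alpha>0$, it lies in $G_{\kappa_0}$. So $G$ with the lift $(w_n)$ is an
  impredicative model, and the proof of Lemma~\ref{lem-retract} applies. It shows
  that $\iota$ is fully faithful and that $N$ is a retract of $H_0$. The functor
  $H_0$ preserves finitary initial algebras, since $H$ and $X\mapsto X_0$ do.

  We conclude by a retract argument as in \cite[Lemma 6.2]{u}. Fix a finitary
  signature and pullback-preserving functors $M,M'\colon T\to\Psh(D)$. The fiber
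  of the restriction map $\Hom(M,M')\to\Hom(Mi,M'i)$ over a given point is the
  space of morphisms $M\to M'\times_{M'iq}Miq$ in $\Alg(Mi)$. So $M$ is initial in
  $\Alg(Mi)$ if and only if this restriction map is invertible for all $M'$. That
  condition is closed under retracts, and $NI$ is a retract of $H_0I$ for every
  initial algebra $I$ in $C$.
\end{proof}

We do not know whether $J$ preserves infinitary higher inductive types in the
impredicative case. The proof of Proposition~\ref{prop-lift} does not apply,
because the subobject classifier of $G$ is determined by its universal property
and cannot be replaced by a smaller one.

\end{document}
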